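\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Expansion Estimates for 1D Maps With Logarithmic Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the circle maps $x\mapsto x+a+L\ln|\Phi(x)|$ with $L$ large, we consider the parameters $a$ for which the derivatives along all critical orbits grow at least like $\rho^n$. We prove that their complement has measure of exact order $\rho/L$, for every $\rho\in[1,L]$. Thus the exponent $10^{-3}$ in a theorem of Takahasi and Wang can be replaced by any number below $1$, and the Collet--Eckmann condition fails on a set of measure of exact order $1/L$. We also show that the typical growth rate is asymptotic to an explicit multiple of $L$.
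\end{abstract}
\maketitle

\section{Introduction}

Let $\Phi\colon\mathbb R\to\mathbb R$ be a $C^2$ function of period $1$ with simple zeros and nondegenerate critical points. For $L>0$ and $a\in\mathbb R$ put
\[
f_a(x)=x+a+L\ln|\Phi(x)|.
\]
These maps descend to the circle $\mathbb R/\mathbb Z$. They are singular limits of separatrix maps of periodically forced equations with two homoclinic loops, and $L$ plays the role of the forcing frequency (see \cite{TW} and its references). We ask how fast, and for how many parameters, the critical orbits expand when $L$ is large.

Let $C=\{f_a'=0\}$ and $S=\{\Phi=0\}$. We allow $S$ to be empty, in which case $\ln|\Phi|$ is an arbitrary $C^2$ Morse function on the circle. Write $J=|f_a'|$ and $J^n=|(f_a^n)'|$, and for $c\in C$ write $c_n=f_a^{n+1}(c)$. Neither $C$ nor $J$ depends on $a$. For $\rho\geq1$ let
\[
\Delta_n(\rho)=\{a\colon J^i(c_0)\geq\rho^i\text{ for all }c\in C,\ 1\leq i\leq n\},
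\qquad \Delta(\rho)=\bigcap_{n\geq1}\Delta_n(\rho).
\]
The inequalities include the requirement that the derivatives exist. These sets have period $1$, and $|\cdot|$ denotes their Lebesgue measure in one period. We call $f_a$ \emph{Collet--Eckmann} if $\liminf\frac1n\ln J^n(c_0)>0$ for every $c\in C$.

Takahasi and Wang \cite{TW} proved that $|\Delta(L^\lambda)|\to1$ as $L\to\infty$ for $\lambda=10^{-3}$. Our main result gives the optimal range of rates, and the optimal measure estimate for each rate.

\begin{theoremA}
There is a constant $K=K(\Phi)$ such that for all large $L$ and all $\rho\in[1,L]$:
\begin{itemize}
\item[(a)] $K^{-1}\rho/L\leq 1-|\Delta(\rho)|\leq K\rho/L$;
\item[(b)] $|\Delta_1(\rho)\setminus\Delta(\rho)|\leq K(\rho/L)\cdot\min\{\rho,L/\rho\}^{-3/100}$;
\item[(c)] the set of $a\in[0,1)$ for which $f_a$ is not Collet--Eckmann has measure between $K^{-1}/L$ and $K/L$.
\end{itemize}
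\end{theoremA}

So $1-|\Delta(L^\lambda)|\asymp L^{\lambda-1}$ for $0\leq\lambda\leq1$, and $|\Delta(L^\lambda)|\to1$ if and only if $\lambda<1$. Item (b) gives the exact asymptotics when $1\ll\rho\ll L$, namely $1-|\Delta(\rho)|\sim1-|\Delta_1(\rho)|$. The right-hand side is explicit, being the measure of the union of the translates of $\{J<\rho\}$ by $-f_0(c)$, $c\in C$. For $\Phi(x)=\sin2\pi x$ these translates coincide, and we get
\[
1-|\Delta(L^\lambda)|\sim\pi^{-2}L^{\lambda-1}\qquad(0<\lambda<1).
\]

Our other two results concern rates proportional to $L$. Let
\[
\psi=\ln|\Phi'/\Phi|,\qquad\chi=\int_0^1\psi(x)\,dx .
\]

\begin{theoremB}
There are constants $\rho_0$ and $K$, depending only on $\Phi$, such that for all large $L$ the estimate
\[
\limsup_{n\to\infty}\left|\frac1n\ln J^n(x)-\ln L-\chi\right|\leq KL^{-1/20}
\]
holds in each of the following cases:
\begin{itemize}
\item[(a)] for almost every $a\in\Delta(\rho_0)$ and every critical value $x=c_0$;
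\item[(b)] for every $a\in\Delta(\rho_0)$ and almost every $x$.
\end{itemize}
\end{theoremB}

By Theorem A this covers all parameters outside a set of measure $O(1/L)$. It also shows that, for $\kappa>e^\chi$ and large $L$, the set $\Delta(\kappa L)$ has measure zero.

For $c\in C$ let $\Delta^c(\rho)=\{a\colon J^n(c_0)\geq\rho^n\text{ for all }n\geq1\}$. Let $R_n=\psi(\xi_1)+\dots+\psi(\xi_n)$, where the $\xi_i$ are independent and uniformly distributed in $[0,1)$.

\begin{theoremC}
Fix $\kappa>0$ and let $L\to\infty$, with any choice of $c\in C$. If $\kappa\geq e^\chi$, then $|\Delta^c(\kappa L)|\to0$. If $\kappa<e^\chi$, then
\begin{align*}
0<\mathbb P(R_n>n\ln\kappa\ \ \forall n\geq1)&\leq\liminf|\Delta^c(\kappa L)|\\
&\leq\limsup|\Delta^c(\kappa L)|\leq\mathbb P(R_n\geq n\ln\kappa\ \ \forall n\geq1).
\end{align*}
\end{theoremC}

The two probabilities agree for all but countably many $\kappa$, and for all $\kappa$ if $\Phi$ is analytic. For $\Phi(x)=\sin2\pi x$ we have $\Delta^c=\Delta$ by symmetry, and $e^\chi=2\pi$. In this case $|\Delta(\kappa L)|$ converges for every $\kappa$, and the limit is positive exactly when $\kappa<2\pi$.

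Some questions remain open. For bounded $\rho$, and in Theorem A(c), we obtain the order $1/L$ but not a leading constant. We do not prove a regular or stochastic dichotomy for the excluded parameters. Theorem C treats one critical orbit at a time.

The abundance of nonuniformly expanding parameters was discovered by Jakobson \cite{J}. The closest predecessors of Theorem A are \cite{TW} and, for $S=\emptyset$, Takahasi's paper \cite{Ta1}. Both prove $|\Delta(L^\lambda)|\to1$ for a small fixed $\lambda$. (A remark in the preprint \cite{Ta1} says that the excluded measure decays faster than every power of $1/L$. The lower bounds in Theorem A show that this cannot be so.) Statistical properties of the maps selected in \cite{TW} are established in \cite{Ta2}. Lyapunov exponents of order $\ln L$ were obtained for randomly perturbed smooth families by Lian and Stenlund \cite{LS} and by Blumenthal and Yang \cite{BY}.

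We borrow several ideas. Binding to a critical orbit, essential returns and large deviation bounds in parameter space are due to Benedicks and Carleson \cite{BC1,BC2}. The comparison of phase and parameter derivatives, and the use of a distortion scale to measure returns, follow Tsujii \cite{Ts} and Gao and Shen \cite{GS}. Starting from the whole parameter circle is as in \cite{Ta1,TW}. The sharp estimates come from two changes:
\begin{itemize}
\item We impose no recurrence condition with respect to $C$ or $S$. The inductive hypothesis is just $a\in\Delta_n(\rho)$, so no parameter is removed unless it violates the desired conclusion.
\item We prove no distortion bound for long iterates. We cover the parameters by itineraries and lose a constant factor at each step. A large constant $\rho_0$ absorbs this loss, which lets us work at distance of order $1/L$ from $C$.
\end{itemize}

Sect.~\ref{s2} contains the phase space estimates. Theorem A is proved in Sect.~\ref{s3}, and Theorems B and C in Sect.~\ref{s4}. An equidistribution lemma is left to the Appendix.

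\section{Phase space analysis}\label{s2}

We work on $\mathbb R$, where $f_a(x+1)=f_{a+1}(x)=f_a(x)+1$. The letter $K$ stands for constants depending only on $\Phi$. The constant $\rho_0$ is chosen large in terms of these, and then $L$ is taken large.

\subsection{Elementary facts}
Let $d_C$ and $d_S$ be the distances to $C$ and $S$, with $d_S\equiv1$ if $S=\emptyset$. Let $d=\min\{d_C,d_S\}$. The next lemma is essentially \cite[Lemma 2.1]{TW}.

\begin{lemma}\label{elem}
There are $K_0>1$ and $\delta_0>0$ such that for all large $L$:
\begin{itemize}
\item[(a)] $K_0^{-1}Ld_C/d_S\leq J\leq K_0Ld_C/d_S$ and $|(\ln J)'|\leq K_0/d$ off $C\cup S$;
\item[(b)] if $d_C(x)\leq\delta_0$, then $d(x)=d_C(x)$ and $J(x)\leq K_0Ld_C(x)$.
\end{itemize}
The number of points of $C\cup S$ in a period does not depend on $L$.
\end{lemma}

\begin{proof}
Put $g=\Phi'/\Phi$, so that $f_a'=1+Lg$. The zeros of $g$ are simple. In a fixed small neighborhood of each, $f_a'$ has exactly one zero and $J\asymp Ld_C$. Outside these neighborhoods, $J\asymp L|g|\asymp L/d_S$. Also $|f_a''|=L|\Phi''/\Phi-g^2|\leq KL/d_S^2$. Since $C$ stays a definite distance from $S$, we have $d_Cd_S\asymp d$, and the lemma follows.
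\end{proof}

\subsection{Partitions and distortion}
Cut each component of $\mathbb R\setminus(C\cup S)$, of length $2l$ say, at the points at distance $(4/5)^kl$ from its ends, $k\geq0$. Each resulting half-open piece $I$ satisfies
\[
4|I|\leq d\leq5|I|\quad\text{on }I.
\]
Let $\eta=1$ (for Theorem A) or $\eta=L^{-1/5}$ (for Theorems B and C). Pieces of length $<\eta$ are kept and called \emph{coarse}. Every other piece is cut into equal intervals of length in $[\eta^2/2,\eta^2]$, called \emph{fine}. This gives a partition of period $1$, whose elements we call \emph{letters}. If $\eta=1$, all letters are coarse. A coarse letter is \emph{critical} if $d_C\leq\delta_0$ on it.

Let $3I$ be the interval concentric with $I$ and three times as long. It misses $C\cup S$. Define
\[
b(I)=\begin{cases}\sup_{3I}J&\text{if $I$ is fine},\\ K_1\sup_{3I}J&\text{if $I$ is coarse},\end{cases}
\qquad D(I)=\frac{b(I)}{\inf_IJ}.
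\]
By Lemma \ref{elem}(a) we have $J\geq K_0^{-1}Ld_C$ and $K_0^{-1}Ld_C^2\leq Jd\leq KL$. On a noncritical coarse letter, $d_C\geq3\delta_0/4$. On a fine letter, $d\geq4\eta$. Put $\Lambda=25K_0+6/\delta_0$. We can therefore fix $K_1\geq1$ so that
\begin{equation}\label{b}
\begin{cases}
b(I)\geq\Lambda L|I|&\text{if $I$ is critical},\\
b(I)|I|\geq L&\text{if $I$ is coarse and not critical},\\
b(I)|I|\geq 1/\eta&\text{if $I$ is fine}.
\end{cases}
\end{equation}
The last line holds because $L\eta^3\gg1/\eta$ when $\eta=L^{-1/5}$. Lemma \ref{elem}(a) also gives
\begin{equation}\label{D}
b(I)|I|\leq KL,\qquad 1\leq D(I)\leq K,\qquad D(I)\leq1+K\eta\ \text{ if $I$ is fine}.
\end{equation}

\subsection{Scales along an itinerary}
Let $N=\lceil1/\eta\rceil$. To a word $w=(I_0,\dots,I_n)$ we attach the numbers $s_0=N$ and
\[
\ell_j=\min\{s_j,|I_j|\},\qquad p_j=\frac{\ell_j}{s_j},\qquad b_j=(1+2^{-j})b(I_j),\qquad s_{j+1}=b_j\ell_j .
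\]
The \emph{scale} $s_j$ will bound the diameter, at time $j$, of a set of orbits with a common past. One may think of $p_j$ as the conditional probability of the letter $I_j$.

We call $j$ \emph{essential} if $|I_j|<s_j$. At other times $p_j=1$. Put $B(m,t)=\prod_{m\leq j<t}b_j$. If $m$ is essential and $m<t\leq n+1$, then
\begin{equation}\label{q}
s_t=q(m,t)B(m,t),\qquad\text{where }q(m,t)=|I_m|\prod_{m<j<t}p_j .
\end{equation}

\subsection{Recovering expansion}
\noindent\emph{Hypothesis in this subsection:} $1\leq\rho\leq L$, $a\in\Delta_n(\rho)$, and $y_j=f_a^j(y_0)\in I_j$ for $0\leq j\leq n$.

\begin{lemma}\label{bind}
Let $m$ be essential with $I_m$ critical. Let $m<t\leq n+1$, and suppose that no time in $(m,t)$ is essential. Then:
\begin{itemize}
\item[(a)] $B(m,t)\geq L|I_m|\rho^{t-m-1}$;
\item[(b)] if moreover $t\leq n$ is essential and $I_t$ is critical, then $B(m,t)^2\geq\rho^{t-m}$.
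\end{itemize}
\end{lemma}

\begin{proof}
Let $c\in C$ be nearest to $y_m$, and put $r=t-m-1$. We claim that
\begin{equation}\label{shadow}
|y_{m+1+i}-c_i|\leq s_{m+1+i}\qquad(0\leq i\leq r).
\end{equation}
For $i=0$, Lemma \ref{elem}(b) and \eqref{b} give
\[
|y_{m+1}-c_0|\leq25K_0L|I_m|^2\leq b(I_m)|I_m|\leq s_{m+1}.
\]
Suppose \eqref{shadow} holds for some $i<r$, and let $j=m+1+i$. Since $s_j\leq|I_j|$, we have $c_i\in3I_j$. Hence $|y_{j+1}-c_{i+1}|\leq b_js_j=s_{j+1}$, which proves the claim.

The inclusion $c_i\in3I_j$ also gives $J(c_i)\leq b_j$. Writing $G=B(m+1,t)$, we get
\[
G\geq J^r(c_0)\geq\rho^r,\qquad B(m,t)\geq\Lambda L|I_m|G.
\]
This proves (a). Since $s_t=B(m,t)|I_m|$, it also gives $B(m,t)^2\geq\Lambda Ls_tG$.

Now assume the hypothesis of (b). If $6s_t>\delta_0$, then $\Lambda Ls_tG\geq L\rho^r\geq\rho^{r+1}$. If $6s_t\leq\delta_0$, we use \eqref{shadow} to get $d_C(c_r)\leq5|I_t|+s_t\leq6s_t$, and so $J(c_r)\leq\Lambda Ls_t$. Then $\Lambda Ls_tG\geq J^{r+1}(c_0)\geq\rho^{r+1}$, because $r+1\leq n$.
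\end{proof}

Item (b) takes the place of a slow recurrence condition. A critical orbit of $f_a$ can come very close to $C$ only after its derivative has become correspondingly large.

\begin{proposition}\label{chain}
Let $m$ be essential and $m<t\leq n+1$. Suppose that every essential time in $[m,t)$ carries a critical letter. Then
\[
B(m,t)\geq Lq(m,t)\rho^{t-m-1},\qquad s_t\geq Lq(m,t)^2\rho^{t-m-1}.
\]
\end{proposition}

\begin{proof}
Let $k$ be the last essential time in $[m,t)$. Applying Lemma \ref{bind}(b) between consecutive essential times gives $B(m,k)^2\geq\rho^{k-m}$. By \eqref{q}, $|I_k|=\ell_k=q(m,t)B(m,k)$. Lemma \ref{bind}(a) now gives
\[
B(m,t)\geq B(m,k)\,L|I_k|\rho^{t-k-1}=Lq(m,t)B(m,k)^2\rho^{t-k-1}\geq Lq(m,t)\rho^{t-m-1}.
\]
The second inequality of the proposition follows from \eqref{q}.
\end{proof}

\section{Measure of the set of excluded parameters}\label{s3}

\subsection{Equivalence of phase and parameter increments}
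Let $\rho_0\leq\rho\leq L$, and let $\nu$ be normalized Lebesgue measure on $[0,N)$. We treat two settings together.
\begin{itemize}
\item[(P)] Fix $c\in C$. Let $\gamma_j(u)=f_u^{j+1}(c)$ and $U_n=\Delta_n(\rho)\cap[0,N)$, with $U_0=[0,N)$.
\item[(X)] Fix $a\in\Delta(\rho)$. Let $\gamma_j(u)=f_a^j(u)$ and $U_n=[0,N)$.
\end{itemize}
In both settings $\gamma_j(u)\bmod1$ has period $1$ in $u$. For a word $w=(I_0,\dots,I_n)$ let
\[
\omega(w)=\{u\in[0,N)\colon\gamma_j(u)\in I_j\text{ for }0\leq j\leq n\},\qquad
\mu(w)=\prod_{j=0}^nD(I_j)p_j .
\]
We call $w$ \emph{admissible} if $\omega(w)$ meets $U_n$. Prefixes of admissible words are admissible, and Proposition \ref{chain} applies to every admissible word.

\begin{lemma}\label{cyl}
For every $n\geq0$:
\begin{itemize}
\item[(a)] all but countably many $u\in U_n$ lie in $\omega(w)$ for some $w=(I_0,\dots,I_n)$;
\item[(b)] given $I_0,\dots,I_{n-1}$, the letters $I_n$ which complete an admissible word all meet one interval of length $s_n$;
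\item[(c)] $\nu(\omega(w))\leq8\mu(w)$ for every admissible $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\omega'=\omega(I_0,\dots,I_{n-1})$ meets $U_n$. (For $n=0$ we take $\omega'=[0,N)$.) Let $u\neq u'$ be in $\omega'$ and put $t_j=\gamma_j(u)-\gamma_j(u')$, so that $t_0=u-u'$.

In setting (P), the mean value theorem gives $t_{j+1}=f'(\zeta_j)t_j+t_0$ with $\zeta_j\in I_j$. Hence, for $j\leq n$,
\[
t_j=t_0P_j\sigma_j,\qquad P_j=\prod_{i<j}f'(\zeta_i),\qquad\sigma_j=\sum_{i=0}^jP_i^{-1}.
\]
Comparing with a point of $\omega'\cap U_n$ and using \eqref{D}, we get $|P_j|\geq(\rho/K)^j\geq4^j$. Thus $|\sigma_j-1|\leq1/3$ and $\sigma_{j+1}/\sigma_j\leq1+2^{-j}$. In setting (X) the same formula for $t_j$ holds with $\sigma_j=1$.

In both settings, $t_n\neq0$ and $|t_{j+1}|\leq b_j|t_j|$ for $j<n$. So $\gamma_n$ is injective on $\omega'$. As $C\cup S$ and the set of words are countable, (a) follows by induction on $n$. Also $|t_0|\leq s_0$, and $|t_j|\leq|I_j|$ for $j<n$. By induction on $j$ we get $|t_n|\leq s_n$, which proves (b).

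If $u,u'\in\omega(w)$, then $|t_n|\leq\ell_n=N\prod_{j\leq n}p_j\prod_{j<n}b_j$. Therefore
\[
|u-u'|\leq\frac{3\ell_n}{2|P_n|}\leq\frac32\prod_{j\geq0}(1+2^{-j})\cdot N\mu(w)\leq8N\mu(w),
\]
which proves (c).
\end{proof}

Define the \emph{depth} at time $j$ by
\[
h_j=\ln^+\frac{\min\{s_j,1\}}{|I_j|}\ \text{ if $I_j$ is coarse},\qquad h_j=0\ \text{ if $I_j$ is fine}.
\]
Below, $\sum_{I_n}$ denotes a sum over the admissible continuations of a fixed word $(I_0,\dots,I_{n-1})$, and $\sum'$ a sum over letters modulo $1$. Lemma \ref{cyl}(b) has the following consequence:
\begin{equation}\label{count}
\begin{gathered}
\text{$\textstyle\sum_{I_n}$ contains at most three letters of length $\geq s_n$,}\\
\text{and at most $s_n+2$ integer translates of any one letter.}
\end{gathered}
\end{equation}

\begin{lemma}\label{step}
$\sum_{I_n}D(I_n)\,p_n\,e^{9h_n/10}\leq K$.
\end{lemma}

\begin{proof}
Put $s=s_n$ and $t=\min\{s,1\}$, and let $E$ be the interval of Lemma \ref{cyl}(b). By \eqref{D} we may ignore $D$. Letters of length $\geq s$ contribute at most $3$. Fine letters of length $<s$ lie in $3E$, so they also contribute at most $3$.

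A coarse letter $I$ of length $<s$ has $|I|<t$ and contributes $(t/s)(|I|/t)^{1/10}$. The interval $E$ meets at most $Ks/t$ components of $\mathbb R\setminus(C\cup S)$. In each component the lengths of the coarse letters form two geometric sequences, so the terms $(|I|/t)^{1/10}$ sum to at most $K$.
\end{proof}

\subsection{Loss of derivative at returns}
For the rest of this section we work in setting (P), with $\eta=N=1$ and $\rho_0\leq\rho\leq L/\rho_0$. Put
\[
M=\min\{\rho,L/\rho\}^{1/20},\qquad T=M\rho,\qquad\delta=T/L\leq1 .
\]
A \emph{return letter} is a critical letter of length $<\delta$. A \emph{return} is a time carrying such a letter. By \eqref{b}, every other letter satisfies $b(I)\geq T$ and $b(I)|I|\geq\delta$. Hence:
\begin{equation}\label{star}
\text{if $j$ is not a return, and $j$ is essential or $s_j\geq\delta$, then $s_{j+1}\geq\delta$.}
\end{equation}
Let $z_j=\ln^+(\min\{s_j,\delta\}/|I_j|)$ if $j$ is a return, and $z_j=0$ otherwise. Then $z_j\leq h_j$. Put $Z(w)=\sum_jz_j$.

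\begin{lemma}\label{loss}
If $w=(I_0,\dots,I_n)$ is admissible, then $B(0,n+1)\geq T^{n+1}e^{-11Z(w)/10}$.
\end{lemma}

\begin{proof}
Call a return $j$ \emph{free} if $s_j\geq\delta$. A free return is essential. By \eqref{star}, the first return is free. For a free return $m$, let $m'$ be the last return before the next free return, or the last return in $w$ if there is no later free return. The blocks $[m,m']$ are disjoint and contain all returns. Outside them $b_j\geq T$. So it suffices to show, for one block, that
\begin{equation}\label{block}
B(m,m'+1)\geq T^{m'-m+1}e^{-11Z'/10},\qquad Z'=\sum_{j=m}^{m'}z_j .
\end{equation}

We have $s_j<\delta$ for all $j\in(m,m']$, since otherwise \eqref{star} would produce a free return in $(m,m']$. By \eqref{star} again, every essential time in $[m,m']$ is a return. Consequently $|I_m|=\delta e^{-z_m}$, and $p_j=e^{-z_j}$ for $j\in(m,m']$. Thus $q(m,m'+1)=\delta e^{-Z'}$, and Proposition \ref{chain} gives
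\[
B(m,m'+1)\geq Te^{-Z'}\rho^{m'-m}=T^{m'-m+1}e^{-Z'}M^{-(m'-m)}.
\]
If $m'>m$, the same proposition with $t=m'$ gives
\[
\delta>s_{m'}\geq L\delta^2e^{-2Z'}\rho^{m'-m-1}\geq\delta e^{-2Z'}\rho^{m'-m}.
\]
So $\rho^{m'-m}\leq e^{2Z'}$, and this also holds if $m'=m$. Therefore $M^{m'-m}\leq e^{Z'/10}$, and \eqref{block} follows.
\end{proof}

\subsection{Exclusion at one step}
To obtain the sharp factor $\delta$, we weight the words differently before and after the first return. For $w=(I_0,\dots,I_n)$ put
\[
V(w)=\begin{cases}\delta/\min\{1,s_{n+1}\}&\text{if $w$ has no return},\\ e^{9Z(w)/10}&\text{otherwise}.\end{cases}
\]
For the empty word put $V=\delta$.

\begin{lemma}\label{V}
The sum of $\mu(w)V(w)$ over all admissible $w=(I_0,\dots,I_n)$ is at most $K^{n+1}\delta$.
\end{lemma}

\begin{proof}
By \eqref{D} it suffices to prove, for $w'=(I_0,\dots,I_{n-1})$, that
\[
\sum_{I_n}p_nV(w'I_n)\leq KV(w').
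\]
If $w'$ has a return, this follows from Lemma \ref{step} and $z_n\leq h_n$.

Suppose $w'$ has no return. Then $s:=s_n\geq\delta$ by \eqref{star}. A letter of length $\geq s$ is not a return letter and gives $s_{n+1}\geq s$, so $V(w'I_n)\leq V(w')$. There are at most three such letters. For the others $p_n=|I_n|/s$, and by \eqref{count} their contribution is at most
\[
\frac{s+2}{s}\left[\,\sideset{}{'}\sum_{\text{non-return}}\delta\Big(|I|+\frac1{b(I)}\Big)+\sideset{}{'}\sum_{\text{return}}|I|\Big(\frac\delta{|I|}\Big)^{9/10}\right].
\]
By \eqref{b} and the geometric decay of the lengths,
\[
\sideset{}{'}\sum_{\text{non-return}}\frac1{b(I)}\leq\frac K{L\delta}+\frac1L\leq K,
\qquad\sideset{}{'}\sum_{\text{return}}|I|^{1/10}\leq K\delta^{1/10}.
\]
So the bracket is at most $K\delta$. Since $(s+2)/s\leq3/\min\{1,s\}$, the contribution is at most $KV(w')$.
\end{proof}

\begin{proposition}\label{excl}
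For every $n\geq1$, $\ |\Delta_n(\rho)\setminus\Delta_{n+1}(\rho)|\leq\delta\,(KM^{-4/5})^{n+1}$.
\end{proposition}

\begin{proof}
Discard the countably many parameters excepted in Lemma \ref{cyl}(a). If $a\in\Delta_n(\rho)\setminus\Delta_{n+1}(\rho)$, then $J^{n+1}(c_0)<\rho^{n+1}$ for some $c\in C$. Let $w$ be the itinerary of $c_0,\dots,c_n$. It is admissible, and $B(0,n+1)\leq(K\rho)^{n+1}$ by \eqref{D}. Lemma \ref{loss} gives
\[
e^{11Z(w)/10}\geq(M/K)^{n+1}.
\]
Since $\rho_0$ is large, $M>K$. So $w$ has a return, and $V(w)\geq(M/K)^{4(n+1)/5}$ because $9/11>4/5$. Now apply Lemmas \ref{cyl}(c) and \ref{V}, and sum over the finitely many $c$ in a period.
\end{proof}

\subsection{Proof of Theorem A}
Let $1\leq\rho\leq L$. By Lemma \ref{elem}, the set $\{J<\rho\}$ has measure between $K^{-1}\rho/L$ and $K\rho/L$. Since $c_0=a+f_0(c)$, it follows that
\begin{equation}\label{first}
K^{-1}\rho/L\leq1-|\Delta_1(\rho)|\leq K\rho/L .
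\end{equation}
Take $\rho_0$ so large that $KM^{-4/5}\leq1/2$ in Proposition \ref{excl}. For $\rho_0\leq\rho\leq L/\rho_0$, summing over $n\geq1$ gives
\[
|\Delta_1(\rho)\setminus\Delta(\rho)|\leq K\delta M^{-8/5}=K(\rho/L)M^{-3/5}.
\]
This is (b) in that range, and (a) follows from \eqref{first}.

For $\rho<\rho_0$, the upper bound in (a) follows from $\Delta(\rho_0)\subset\Delta(\rho)$, and for $\rho>L/\rho_0$ it is trivial. In both cases we enlarge $K$ by a factor depending on $\rho_0$. In these two ranges $\min\{\rho,L/\rho\}\leq\rho_0$, so (b) follows from (a).

The upper bound in (c) is (a) with $\rho=2$. For the lower bound, let $r=1/(2K_0L)$ and $c\in C$. Then $J\leq1/2$ on $[c-r,c+r]$. If $c_0$ is within $r/2$ of $c$ modulo $1$, then $f_a$ maps this interval into itself modulo $1$, and $J^n(c_0)\leq2^{-n}$ for all $n$. These parameters form a set of measure $r$. \qed

\section{Typical growth rates}\label{s4}

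In this section $\eta=L^{-1/5}$ and $\rho_0\leq\rho\leq L$, and we work in either setting (P) or (X). Put $\psi_L=\ln(J/L)$. Note that $\int_0^1e^{|\psi|/2}dx<\infty$.

\subsection{Episodes}
Let $w=(I_0,\dots,I_n)$ be admissible. A time $j$ is \emph{long} if $s_j\geq1/\eta$, and \emph{short} otherwise. Time $0$ is long, and every long time $j\leq n$ is essential. By \eqref{b},
\begin{equation}\label{long}
\text{an essential time with a noncritical letter is followed by a long time.}
\end{equation}
Call $j$ \emph{regular} if it is long and $I_j$ is fine. By \eqref{long}, the nonregular times in $[0,n]$ split into intervals $[m,m')$ such that $m$ is long, $I_m$ is coarse, all times in $(m,m')$ are short, and $m'$ is long or equals $n+1$. We call these intervals \emph{episodes}.

\begin{lemma}\label{episode}
Let $[m,m')$ be an episode and $H=\sum_{m\leq j<m'}h_j$. For any points $y_j\in I_j$,
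\[
m'-m\leq\frac{10H}{\ln\rho},\qquad\Big|\sum_{m\leq j<m'}\psi_L(y_j)\Big|\leq31H\,\frac{\ln L}{\ln\rho}.
\]
\end{lemma}

\begin{proof}
We have $|I_m|=e^{-h_m}<\eta$. Hence $1/\eta\leq e^H$ and $\rho\leq L\leq e^{5H}$.

Let $j\in(m,m')$ be essential. If $I_j$ is coarse, then $p_j\geq e^{-2h_j}$. Indeed, $p_j=e^{-h_j}$ when $s_j\leq1$, and otherwise $p_j=e^{-h_j}/s_j$ with $s_j<1/\eta<e^{h_j}$. If $I_j$ is fine, then $p_j\geq\eta^3/2$, and $j=m'-1$ by \eqref{long}.

Let $t\in(m,m']$ be short. By \eqref{long}, all essential times in $[m,t)$ carry critical letters. So $q(m,t)\geq e^{-2H}$, and Proposition \ref{chain} gives
\begin{equation}\label{short}
s_t\geq e^{-4H}\rho^{t-m}.
\end{equation}
If $m'-1>m$, we take $t=m'-1$ and get $\rho^{m'-m-1}\leq e^{4H}/\eta\leq e^{5H}$. This bound is trivial if $m'-1=m$. Thus $\rho^{m'-m}\leq e^{10H}$, which is the first assertion.

By \eqref{short}, $s_{m'}\geq e^{-4H}$ whether or not $m'$ is short. By \eqref{D}, $s_{m'}\leq KL$. Also $\frac12\eta^3e^{-2H}\leq q(m,m')\leq1$. Hence \eqref{q} gives $|\ln B(m,m')|\leq11H$ for large $L$. Finally, $|\ln b_j-\psi_L(y_j)|\leq\ln L+K\leq2\ln L$. Summing over the episode and using the first assertion proves the second.
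\end{proof}

\subsection{Exponential moments}

\begin{proposition}\label{moment}
If $|\theta|\leq\ln\rho/(200\ln L)$, then for every $n\geq0$,
\[
\int_{U_n}\exp\Big(\theta\sum_{j=0}^n\psi_L(\gamma_j(u))\Big)\,d\nu(u)\leq8\,Q(\theta)^{n+1},
\]
where $Q(\theta)=\int_0^1e^{\theta\psi}dx+KL^{-1/10}$.
\end{proposition}

\begin{proof}
By Lemma \ref{step}, we can fix a constant $K_2\geq1$ such that $\sum_{I_j}D(I_j)p_je^{h_j/2}\leq K_2e^{-|\chi|}$ for every choice of $I_0,\dots,I_{j-1}$. Define
\[
W_j=\sup_{I_j}e^{\theta\psi_L}\ \text{ if $j$ is regular},\qquad W_j=K_2^{-1}e^{h_j/2}\ \text{ otherwise}.
\]
We may assume $\rho_0\geq K_2^{40}$. By Lemma \ref{episode}, the product of the $W_j$ over an episode is at least $e^{H/4}$. By the same lemma, the sum of $\theta\psi_L(\gamma_j(u))$ over the episode is at most $H/4$ for $u\in\omega(w)$. So the integrand is at most $\prod_{j\leq n}W_j$ on $\omega(w)$, and by Lemma \ref{cyl} the integral is at most
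\[
8\sum_w\prod_{j=0}^nD(I_j)p_jW_j .
\]
Each $W_j$ depends only on $I_0,\dots,I_j$. It therefore suffices to show that $\sum_{I_j}D(I_j)p_jW_j\leq Q(\theta)$.

If $j$ is short, this sum is at most $e^{-|\chi|}\leq e^{\theta\chi}\leq Q(\theta)$, by Jensen's inequality. If $j$ is long, then $p_j=|I_j|/s_j$. By \eqref{count} and \eqref{D} the sum is at most
\[
(1+2\eta)\left[(1+K\eta)\sideset{}{'}\sum_{\text{fine}}|I|\sup_Ie^{\theta\psi_L}+K\sideset{}{'}\sum_{\text{coarse}}|I|^{1/2}\right].
\]
On a fine letter, $\psi_L$ oscillates by at most $K\eta$, and $|\psi_L-\psi|\leq K/J\leq K/(L\eta)\leq K\eta$. So the first sum is at most $(1+K\eta)\int_0^1e^{\theta\psi}dx$. The second is at most $K\eta^{1/2}=KL^{-1/10}$. This gives the bound $Q(\theta)$.
\end{proof}

\subsection{Proof of Theorem B}
Take $\rho=\rho_0$ and $\theta=\pm L^{-1/20}$. Proposition \ref{moment} applies for large $L$. Since $\int_0^1e^{\theta\psi}dx\leq1+\theta\chi+K\theta^2$ and $L^{-1/10}=\theta^2$, there is a constant $K_3$ with $Q(\theta)\leq\exp(\theta\chi+K_3\theta^2)$. By Markov's inequality, the set of $u\in\bigcap_kU_k$ for which
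\[
\Big|\sum_{j<n}\psi_L(\gamma_j(u))-n\chi\Big|\geq(K_3+1)\,nL^{-1/20}
\]
has $\nu$-measure at most $16\exp(-nL^{-1/10})$. This bound is summable in $n$. The Borel--Cantelli lemma gives (a) in setting (P), and (b) in setting (X). \qed

\subsection{Proof of Theorem C}
We need the following lemma, which is proved in the Appendix.

\begin{lemma}\label{equi}
Fix $n\geq0$, and let $a$ be uniformly distributed in $[0,1)$. As $L\to\infty$, the law of $(c_0,\dots,c_n)\bmod1$ converges weakly to Lebesgue measure on $(\mathbb R/\mathbb Z)^{n+1}$.
\end{lemma}

Put $R_k^L=\sum_{j<k}\psi_L(c_j)$. Then $a\in\Delta^c(\kappa L)$ if and only if $R_k^L\geq k\ln\kappa$ for all $k\geq1$. We have $\psi_L\to\psi$ locally uniformly away from the zeros of $\Phi\Phi'$. So by Lemma \ref{equi}, $(R_1^L,\dots,R_n^L)$ converges in law to $(R_1,\dots,R_n)$. Hence
\[
\limsup|\Delta^c(\kappa L)|\leq\mathbb P(R_k\geq k\ln\kappa\text{ for }1\leq k\leq n)
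\]
for every $n$. Letting $n\to\infty$ gives the upper bound for every $\kappa>0$.

We use a standard fact about a random walk with nonconstant integrable steps \cite[Ch.~XII]{F}. If the mean is $\leq0$, its lower limit is almost surely $-\infty$. If the mean is positive, it stays strictly positive with positive probability. Applied to $R_n-n\ln\kappa$, this settles the case $\kappa\geq e^\chi$ and gives the first inequality for $\kappa<e^\chi$.

It remains to prove the lower bound for $\kappa<e^\chi$. The function $\theta\mapsto\kappa^{-\theta}\int_0^1e^{\theta\psi}dx$ equals $1$ at $\theta=0$ and has positive derivative there. So there are $\theta\in[-1/400,0)$ and $\tau<1$ such that $\kappa^{-\theta}Q(\theta)\leq\tau$ for all large $L$. Proposition \ref{moment} with $\rho=\sqrt L$ gives
\[
|\{a\in\Delta(\sqrt L)\colon R_k^L<k\ln\kappa\}|\leq8\tau^k\qquad(k\geq1).
\]
By Theorem A, $|\Delta(\sqrt L)|\to1$. Therefore
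\[
\liminf|\Delta^c(\kappa L)|\geq\mathbb P(R_k>k\ln\kappa\text{ for }1\leq k\leq n)-8\sum_{k>n}\tau^k .
\]
Letting $n\to\infty$ completes the proof. \qed

\appendix
\section{Proof of Lemma \ref{equi}}

We use induction on $n$. The case $n=0$ holds because $c_0=a+f_0(c)$. Let $n\geq1$, and let $\varphi_0,\dots,\varphi_n$ be continuous functions on the circle.

Fix $\varepsilon>0$. Let $G$ be the set of $a\in[0,1)$ for which $c_0,\dots,c_{n-1}$ are all at distance at least $\varepsilon$ from the zeros of $\Phi\Phi'$. By the inductive hypothesis, $1-|G|\leq Kn\varepsilon+o(1)$. The implied constants below may depend on $n$ and $\varepsilon$. At distance at least $\varepsilon/2$ from these zeros, $|f'|\asymp L$ and $|f''|=O(L)$.

Divide $[0,1)$ into equal intervals of length $\asymp L^{1/2-n}$, and let $\omega$ be one which meets $G$. We have
\[
\frac{dc_0}{da}=1,\qquad\frac{dc_{j+1}}{da}=1+f'(c_j)\frac{dc_j}{da}.
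\]
By induction on $j$, $|dc_j/da|\asymp L^j$ on $\omega$ for $j\leq n$. At each stage $j<n$, the point $c_j$ varies by $O(L^{-1/2})$ on $\omega$, and so it stays at distance at least $\varepsilon/2$ from the zeros. It follows that
\[
\frac{dc_n}{da}=\bigl(1+O(L^{-1})\bigr)\prod_{j<n}f'(c_j)
\]
is constant on $\omega$ up to a factor $1+O(L^{-1/2})$, and that $c_n(\omega)$ has length $\asymp L^{1/2}$. Hence, uniformly in $\omega$,
\[
\int_\omega\prod_{j\leq n}\varphi_j(c_j)\,da=\int_\omega\prod_{j<n}\varphi_j(c_j)\,da\cdot\int_0^1\varphi_n\,dx+o(|\omega|).
\]
The intervals which miss $G$ have total length at most $Kn\varepsilon+o(1)$. Summing over $\omega$, letting $L\to\infty$ and then $\varepsilon\to0$, we obtain
\[
\int_0^1\prod_{j\leq n}\varphi_j(c_j)\,da\longrightarrow\prod_{j\leq n}\int_0^1\varphi_j\,dx .
\]
This proves the lemma. \qed

\end{document}
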